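\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmS}{\mathrm S}
\newcommand{\rmL}{\mathrm L}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{First Koszul homology of finite injective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
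Let $I$ be an ideal of finite projective dimension in a Gorenstein local ring $Q$. Gheibi and Kimura asked whether $I$ must be an almost complete intersection when its first Koszul homology is non-zero and has finite injective dimension over $Q/I$. We answer this affirmatively for all ideals of height at most three, for licci ideals of regular local rings, and for ideals defining normal domains whose canonical class has infinite order. The question for arbitrary ideals of height at least four is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Our main result reads as follows.

\begin{thm}\label{main}
Let $Q$ be a Gorenstein local ring, let $I$ be a proper ideal of $Q$ with $\pd_QI<\infty$, and put $R=Q/I$. Suppose that $\rmH_1(I)\ne(0)$ and $\id_R\rmH_1(I)<\infty$. Assume that one of the following conditions is satisfied.
\begin{enumerate}
\item[{\rm(1)}] $\hgt I\le3$.
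\item[{\rm(2)}] $Q$ is regular and $I$ is licci.
\item[{\rm(3)}] $R$ is a normal domain and $[\omega_R]$ has infinite order in $\Cl(R)$.
\end{enumerate}
Then $\mu_Q(I)=\hgt I+1$, so that $\rmH_1(I)\cong\omega_R$.
\end{thm}

Here $\rmH_1(I)$ is the first homology of the Koszul complex on a minimal system of generators of $I$, $\omega_R$ is the canonical module of $R$, and $\Cl(R)$ is the divisor class group. An ideal is called \emph{licci} if it lies in the linkage class of a complete intersection. Nothing is assumed about the characteristic, and in case (1) the ring $R$ need not be generically Gorenstein.

Theorem \ref{main} is an injective counterpart of the following result of B. Briggs, which extends a theorem of T. H. Gulliksen on the case where $\rmH_1(I)$ is free.

\begin{thm}[{\cite[Theorem B]{B}}]\label{briggs}
Let $I$ be a proper ideal of finite projective dimension in a Noetherian local ring $Q$. If $\pd_{Q/I}\rmH_1(I)<\infty$, then $I$ is generated by a regular sequence.
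\end{thm}

One cannot simply replace projective by injective dimension in Theorem \ref{briggs}. Indeed, E. Kunz \cite{K} showed that $\rmH_1(I)\cong\omega_R$ when $Q$ is Gorenstein, $R$ is Cohen--Macaulay, and $\mu_Q(I)=\hgt I+1$. M. Gheibi and K. Kimura asked whether these are the only exceptions.

\begin{ques}[{\cite[Question 3.6]{GK}}]\label{ques}
Let $Q$ be a Gorenstein local ring and $I$ a proper ideal with $\pd_QI<\infty$. If $\rmH_1(I)\ne(0)$ and $\id_{Q/I}\rmH_1(I)<\infty$, is $I$ an almost complete intersection?
\end{ques}

They obtained the following, which is, to our knowledge, the best earlier result.

\begin{thm}[{\cite[Theorem 3.7]{GK}}]\label{gk}
Question \ref{ques} has an affirmative answer if $\rmH_1(I)\cong\omega_{Q/I}$, if $\hgt I=2$, or if $\mu_Q(I)\le\hgt I+2$.
\end{thm}

In the last two cases of Theorem \ref{gk} the module $\rmH_1(I)$ is automatically Cohen--Macaulay. This fails for perfect ideals of height three. We get around the difficulty by a formula for the length of the first Koszul homology at a minimal prime of $I$ (Proposition \ref{length}). The formula involves the symmetric square of the canonical module, whose relation to $\rmH_1(I)$ in height three goes back to W. V. Vasconcelos \cite{V}. To prove it over a singular ring $Q$, we compute the Euler characteristic of the symmetric square of a resolution by the second Adams operation, an idea we take from M. E. Walker \cite{W}. Cases (2) and (3) parallel Theorems A and C of \cite{GK}, which concern the conormal module $I/I^2$. Case (2) rests on a structure theorem of C. Huneke and B. Ulrich \cite{HU}, and case (3) adapts the divisor class argument of \cite{GK}. Theorem \ref{main} is only a partial answer to Question \ref{ques}: we have neither a proof nor a counterexample for general ideals of height at least four.

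The paper is arranged as follows. In Section 2 we collect the consequences of finite injective dimension and prove the length formula. Section 3 contains the proof of Theorem \ref{main}. The examples in Section 4 show the role of the hypothesis $\pd_QI<\infty$. Without it, $\mu_Q(I)$ can be arbitrarily large in height three, even when $R$ is a non-Gorenstein normal domain.

Throughout, $(Q,\n)$ is a Gorenstein local ring, $I$ is a proper ideal of finite projective dimension, and $R=Q/I$, unless we say otherwise. We put
\[
g=\hgt I,\qquad n=\mu_Q(I),\qquad c=n-g,\qquad \omega=\omega_R=\Ext^g_Q(R,Q),
\]
and $r=\mu_R(\omega)$. We write $\mu(M)$, $\ell(M)$, and $\beta_i(M)$ for the minimal number of generators, the length, and the $i$-th Betti number over $Q$ of a finitely generated module $M$.

\section{Preliminaries}

For any system $\mathbf f=f_1,\dots,f_m$ of generators of $I$, let $\rmH_i(\mathbf f)$ denote the Koszul homology with coefficients in $Q$. After an invertible linear change, $\mathbf f$ consists of a minimal system of generators followed by zeros. Hence
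\begin{equation}\label{nonmin}
\rmH_1(\mathbf f)\cong\rmH_1(I)\oplus R^{m-n}.
\end{equation}
We first record what the hypothesis of Theorem \ref{main} says about $\rmH_1(I)$.

\begin{lem}\label{basic}
Suppose that $\rmH_1(I)\neq(0)$ and $\id_R\rmH_1(I)<\infty$. Then the following hold.
\begin{enumerate}
\item[{\rm(1)}] $R$ is Cohen--Macaulay, $I$ is perfect, $c\ge1$, and $r\ge2$.
\item[{\rm(2)}] $\rmH_1(I)\cong\omega\otimes_RP$ for a finitely generated $R$-module $P$ with $\pd_RP<\infty$.
\item[{\rm(3)}] The module $P$ has a rank, and $\rank P\le\mu(P)$, with equality if and only if $P$ is free.
\end{enumerate}
\end{lem}

\begin{proof}
A local ring with a non-zero finitely generated module of finite injective dimension is Cohen--Macaulay (see \cite[Section 9.6]{BH}). The Auslander--Buchsbaum formula then gives $\pd_QR=g$. Since $\rmH_1(I)\ne(0)$, we have $c\geq1$. Assertion (2), with $P=\Hom_R(\omega,\rmH_1(I))$, is a theorem of Sharp \cite{S}. If $r=1$, then $\rmH_1(I)\cong P$ has finite projective dimension over $R$, which is impossible by Theorem \ref{briggs}.

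As $P$ has a finite free resolution, it is free of one and the same rank at all the associated primes of $R$. If this rank equals $\mu(P)$, the kernel of a surjection $R^{\mu(P)}\to P$ vanishes at these primes and is therefore zero. This proves (3).
\end{proof}

The next lemma bounds the size of a presentation of $\rmH_1(I)$.

\begin{lem}\label{count}
We have $\mu(\rmH_1(I))\le\beta_2(R)$ and
\[
\beta_1(\rmH_1(I))-\beta_0(\rmH_1(I))\le\beta_3(R)-\beta_2(R)+\binom n2 .
\]
\end{lem}

\begin{proof}
Let $F$ be the minimal free resolution of $R$ over $Q$. The module of Koszul $1$-cycles is $\Coker(F_3\to F_2)$, and the $1$-boundaries form the image of $\bigwedge^2F_1$. We thus get an exact sequence
\[
F_3\oplus{\textstyle\bigwedge^2}F_1\longrightarrow F_2\longrightarrow\rmH_1(I)\longrightarrow0 .
\]
For any presentation $Q^u\to Q^v\to M\to0$, the kernel of $Q^v\to M$ is the direct sum of the first syzygy of $M$ and $Q^{v-\beta_0(M)}$. Hence $\beta_1(M)+v-\beta_0(M)\le u$, and both inequalities follow.
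\end{proof}

We now turn to rings of dimension three. For a bounded complex $X$ of finitely generated free modules in non-negative homological degrees, let $\rmL\rmS^2X$ and $\rmL\bigwedge^2X$ be its derived symmetric and exterior squares in the sense of Dold and Puppe. They are obtained by applying $\rmS^2$ and $\bigwedge^2$ to the simplicial module associated with $X$, and they preserve homotopy equivalences. We write $X[1]_i=X_{i-1}$ and let $\mathrm D_2$ denote the second divided power. We use the following facts, valid in every characteristic \cite[Chapter I, 4.3]{I}.
\begin{enumerate}
\item[(a)] $\rmL\rmS^2(X[1])\simeq(\rmL\bigwedge^2X)[2]$.
\item[(b)] If $X=(X_1\to X_0)$, then $\rmL\rmS^2X$ and $\rmL\bigwedge^2X$ are quasi-isomorphic, respectively, to the Koszul-type complexes
\[
{\textstyle\bigwedge^2}X_1\to X_1\otimes X_0\to\rmS^2X_0,
\qquad
\mathrm D_2X_1\to X_1\otimes X_0\to{\textstyle\bigwedge^2}X_0 .
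\]
\item[(c)] If $0\to X'\to X\to X''\to0$ is an exact sequence of such complexes, then $\rmL\rmS^2X$ has a filtration whose factors are, in this order and up to homotopy, $\rmL\rmS^2X'$, $X'\otimes X''$, and $\rmL\rmS^2X''$.
\end{enumerate}
When the homology of $X$ has finite length, we put $\chi(X)=\sum_i(-1)^i\ell(\rmH_i(X))$. In this case $X$ is locally contractible on the punctured spectrum, so the homology of $\rmL\rmS^2X$ has finite length too.

\begin{lem}\label{adams}
Suppose that $\dim Q=3$, and let $X$ be a complex as above whose homology has finite length. Then $\chi(\rmL\rmS^2X)=4\chi(X)$.
\end{lem}

\begin{proof}
We may assume that $Q$ is complete. Let $x$ be the class of $X$ in the Grothendieck group of perfect complexes supported at $\n$. This group carries the operations $\lambda^2x=[\rmL\bigwedge^2X]$ and $\psi^2x=x^2-2\lambda^2x$ of Gillet and Soul\'e \cite{GS}. The natural exact sequence $0\to\bigwedge^2E\to E\otimes E\to\rmS^2E\to0$ for free modules $E$ gives
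\[
2[\rmL\rmS^2X]=x^2+\psi^2x .
\]
The alternating sum of the ranks of the $X_i$ is zero, whence $\chi(x^2)=0$. It remains to see that $\chi(\psi^2x)=8\chi(x)$.

By the local Riemann--Roch formula \cite[Chapter 12]{R}, every class $y$ satisfies
\[
\chi(y)=\sum_{i=0}^3\ch_i(y)(\tau_i),
\]
where $\ch_i$ is the $i$-th local Chern character and $\tau_i\in\mathrm A_i(Q)_{\mathbb Q}$ is the $i$-dimensional component of the Todd class of $Q$. Moreover $\ch_i(\psi^2x)=2^i\ch_i(x)$ by \cite[Theorem 3.1]{KR}. We have $\tau_0=0$ because $\mathrm A_0(Q)_{\mathbb Q}=0$, and $\tau_2=0$ because $Q$ is Gorenstein \cite[Chapter 12]{R}. Finally, for a prime $\p$ with $\dim Q/\p=1$,
\[
\ch_1(x)([Q/\p])=\chi(X\otimes_QQ/\p)=0 ,
\]
since the first local Chern character of a perfect complex vanishes when its support has codimension at least two \cite{F,R1}. Only the term $i=3$ is left, so $\chi(\psi^2x)=8\chi(x)$.
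\end{proof}

The proof of Theorem \ref{main} (1) depends on the following formula.

\begin{prop}\label{length}
Suppose that $\dim Q=3$ and that $I$ is $\n$-primary. Then for every system $\mathbf f=f_1,\dots,f_m$ of generators of $I$,
\[
\ell(\rmH_1(\mathbf f))=(m-4)\,\ell(R)+\ell(\rmS^2\omega).
\]
\end{prop}

\begin{proof}
Let $Z_i$ be the module of $i$-cycles in the Koszul complex of $\mathbf f$. Since $\pd_QR=3$, there is a free resolution
\[
F:\quad 0\to F_3\to F_2\to F_1=Q^m\xrightarrow{\ \mathbf f\ }Q
\]
of $R$, and $\omega=\Coker(F_2^*\to F_3^*)$. Let $G=(F_3\to F_2)$, placed in degrees $1$ and $0$. This is a resolution of $Z_1$, and $\rank F_2-\rank F_3=m-1$.

We first look at $\rmL\bigwedge^2G$. By (b) it is represented by the complex
\[
0\to\mathrm D_2F_3\to F_3\otimes F_2\to{\textstyle\bigwedge^2}F_2\to0,
\]
whose zeroth homology is $\bigwedge^2Z_1$. Its higher homology has finite length, because $F_3\to F_2$ is locally split on the punctured spectrum. By the acyclicity lemma it is therefore a free resolution of $\bigwedge^2Z_1$. Consequently $\rmH^0_\n(\bigwedge^2Z_1)=(0)$ and
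\[
\Ext^2_Q({\textstyle\bigwedge^2}Z_1,Q)=\Coker(F_3^*\otimes F_2^*\to\rmS^2F_3^*)=\rmS^2\omega .
\]
By local duality,
\begin{equation}\label{h1}
\ell(\rmH^1_\n({\textstyle\bigwedge^2}Z_1))=\ell(\rmS^2\omega).
\end{equation}

Next, let $X$ be the cone of the projection $F\to G[2]$, shifted so that we have an exact sequence
\[
0\to G[1]\to X\to F\to0 .
\]
The complex $X$ is homotopy equivalent to the kernel $(F_1\to Q)$ of this projection. Hence by (b) the complex $\rmL\rmS^2X$ is quasi-isomorphic to the truncated Koszul complex $\bigwedge^2F_1\to F_1\to Q$, whose homology modules in degrees $0$, $1$, $2$ are $R$, $\rmH_1(\mathbf f)$, $Z_2$. By (a), the subcomplex $\rmL\rmS^2(G[1])$ has its only homology, namely $\bigwedge^2Z_1$, in degree $2$. Let $Y$ be the quotient of $\rmL\rmS^2X$ by this subcomplex. By (c), $Y$ is an extension of $\rmL\rmS^2F$ by $G[1]\otimes F$. So its homology has finite length, and Lemma \ref{adams} gives
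\begin{equation}\label{chi}
\chi(Y)=4\ell(R)-(m-1)\ell(R)=(5-m)\ell(R).
\end{equation}

On the other hand, the long exact homology sequence shows that $\rmH_0(Y)=R$, $\rmH_1(Y)=\rmH_1(\mathbf f)$, and $\rmH_i(Y)=(0)$ for $i\ge4$, and it provides an exact sequence
\[
0\to\rmH_3(Y)\to{\textstyle\bigwedge^2}Z_1\to Z_2\to\rmH_2(Y)\to0 .
\]
We get $\rmH_3(Y)=(0)$, since $\rmH^0_\n(\bigwedge^2Z_1)=(0)$. The module $Z_2$ is the kernel of a map of free modules and so has depth at least two. Hence $\rmH_2(Y)\cong\rmH^1_\n(\bigwedge^2Z_1)$. Therefore, by \eqref{h1},
\[
\chi(Y)=\ell(R)-\ell(\rmH_1(\mathbf f))+\ell(\rmS^2\omega).
\]
Comparing this with \eqref{chi}, we obtain the formula.
\end{proof}

\begin{cor}\label{rank}
Suppose that $g=3$, $\rmH_1(I)\ne(0)$, and $\id_R\rmH_1(I)<\infty$. Let $P$ be as in Lemma \ref{basic}. Then $\rank P\ge n-3$.
\end{cor}

\begin{proof}
Let $\p$ be a minimal prime of $I$ and put $\rho=\rank P$. Then $Q_\p$ is a Gorenstein local ring of dimension three, and $\rmH_1(I)_\p\cong\omega_\p^{\,\rho}$ has length $\rho\,\ell(R_\p)$. Apply Proposition \ref{length} to the images in $Q_\p$ of $n$ minimal generators of $I$. Since $\rmS^2(\omega_\p)\ne(0)$, we get $\rho\,\ell(R_\p)>(n-4)\ell(R_\p)$.
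\end{proof}

\section{Proof of Theorem \ref{main}}

In this section we assume that $\rmH_1(I)\ne(0)$ and $\id_R\rmH_1(I)<\infty$, and we write $\rmH_1(I)\cong\omega\otimes_RP$ as in Lemma \ref{basic}. We start with the case of height three.

\begin{thm}\label{three}
If $g=3$, then $n=4$.
\end{thm}

\begin{proof}
We have $n\ge4$ by Lemma \ref{basic}. The Betti numbers of $R$ over $Q$ are
\[
1,\quad n,\quad n+r-1,\quad r .
\]
The dual of the minimal resolution of $R$ is the minimal resolution of $\omega$, so that $\beta_0(\omega)=r$ and $\beta_1(\omega)=n+r-1$. Put $a=\mu(P)$. By Corollary \ref{rank},
\begin{equation}\label{lower}
a\ge\rank P\ge n-3 .
\end{equation}

\begin{claim*}
The module $P$ is free.
\end{claim*}

\begin{proof}[Proof of Claim]
Suppose not. Then $a\ge n-2$ by \eqref{lower} and Lemma \ref{basic} (3). Lemma \ref{count} gives
\[
(n-2)r\le ar=\mu(\rmH_1(I))\le n+r-1,
\]
that is, $(n-3)r\le n-1$. As $r\ge2$, this forces $n\le5=g+2$. Now a theorem of Avramov and Herzog \cite{AH} says that if $Q$ is Gorenstein, $Q/I$ is Cohen--Macaulay, and $\mu(I)\le\hgt I+2$, then all non-zero Koszul homology modules of $I$ are maximal Cohen--Macaulay $Q/I$-modules. A maximal Cohen--Macaulay module of finite injective dimension is a direct sum of copies of $\omega$. Hence $P=\Hom_R(\omega,\rmH_1(I))$ is free, a contradiction.
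\end{proof}

Thus $\rmH_1(I)\cong\omega^a$, and
\[
\beta_1(\rmH_1(I))-\beta_0(\rmH_1(I))=a(n-1).
\]
By Lemma \ref{count} this number is at most
\[
r-(n+r-1)+\binom n2=\frac{(n-1)(n-2)}2 .
\]
Hence $2a\le n-2$. Together with \eqref{lower} this yields $2(n-3)\le n-2$, so $n\le4$.
\end{proof}

For licci ideals we need some terminology from \cite{HU}. Consider pairs $(S,J)$ consisting of a Noetherian local ring and a proper ideal. A pair $(S',J')$ is a \emph{deformation} of $(S,J)$ if $S=S'/(\mathbf x)$ and $J=J'S$ for a sequence $\mathbf x$ which is regular on both $S'$ and $S'/J'$. It is \emph{essentially a deformation} of $(S,J)$ if it is obtained from $(S,J)$ by finitely many steps of the following kinds: passing to a deformation, localizing at a prime containing the ideal, and extending the ideal to $S[T]_{\mathfrak m_SS[T]}$ for an indeterminate $T$. These steps preserve the regularity of the ring, the height of a Cohen--Macaulay ideal, and the licci property.

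We use two results on a licci ideal $J$ in a regular local ring $S$.
\begin{enumerate}
\item[(L1)] All non-zero Koszul homology modules of $J$ are maximal Cohen--Macaulay $S/J$-modules \cite{H}.
\item[(L2)] If $S/J$ is not Gorenstein, then $(S,J)$ has essentially a deformation $(S',J')$ such that
\[
S'/J'\cong\bigl(A[X]/\mathrm I_2(X)\bigr)_{(\mathfrak m_A,X)},
\]
where $A$ is a regular local ring and $X$ is a generic $2\times3$ matrix \cite[Theorem 4.2]{HU}.
\end{enumerate}

\begin{prop}\label{licci}
If $Q$ is regular and $I$ is licci, then $c=1$.
\end{prop}

\begin{proof}
Consider the following condition on a licci ideal $J$ of height $g$ in a regular local ring $S$.
\begin{enumerate}
\item[$(*)$] There is a system $\mathbf f$ of $g+c$ generators of $J$ such that $\rmH_1(\mathbf f)$ has finite injective dimension over $S/J$.
\end{enumerate}
The pair $(Q,I)$ satisfies $(*)$. By (L1), the module $\rmH_1(\mathbf f)$ in $(*)$ is a direct sum of copies of $\omega_{S/J}$, so $(*)$ is preserved under localization and under extension to $S[T]_{\mathfrak m_SS[T]}$.

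It is also preserved under deformation. To see this, it suffices to treat the case $S=S'/(x)$ of a single element. We have $J'/xJ'\cong J$, so $\mathbf f$ lifts to a system $\mathbf f'$ of generators of $J'$. Since $J'$ is licci, (L1) shows that $x$ is a non-zerodivisor on every $\rmH_i(\mathbf f')$. Hence
\[
\rmH_1(\mathbf f')/x\rmH_1(\mathbf f')\cong\rmH_1(\mathbf f),
\]
and $\rmH_1(\mathbf f')$ has finite injective dimension over $S'/J'$ by \cite[Corollary 3.1.15]{BH}.

The ring $R$ is not Gorenstein by Lemma \ref{basic}. So we may choose $(S',J')$ as in (L2), and this pair satisfies $(*)$. The number $\mu(J')-\hgt J'$ depends only on the ring $S'/J'$, because $S'$ is regular, and it equals $3-2=1$. By \eqref{nonmin}, the module $\rmH_1(\mathbf f)$ in $(*)$ has $(S'/J')^{c-1}$ as a direct summand. Since $S'/J'$ is not Gorenstein, it has infinite injective dimension over itself. Therefore $c=1$.
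\end{proof}

\begin{prop}\label{class}
If $R$ is a normal domain, then $(c-1)[\omega]=0$ in $\Cl(R)$.
\end{prop}

\begin{proof}
Let $\mathbf f$ be a minimal system of generators of $I$. Let $\p\supseteq I$ be a prime ideal of $Q$ with $\dim R_\p\le1$. The ring $R_\p$ is regular and has finite projective dimension over $Q_\p$. Hence the residue field of $Q_\p$ has finite projective dimension, so $Q_\p$ is regular and $I_\p$ is generated by a regular sequence of length $g$. It follows that $\rmH_1(\mathbf f)_\p$ is $R_\p$-free of rank $c$, and that the multiplication map
\[
{\textstyle\bigwedge^c}\,\rmH_1(\mathbf f)\longrightarrow\rmH_c(\mathbf f)\cong\Ext^g_Q(R,Q)=\omega
\]
is an isomorphism at $\p$. Thus the determinant class of $\rmH_1(I)$ in $\Cl(R)$ is $[\omega]$.

On the other hand, $P$ has rank $c$, and its determinant class is zero because it has a finite free resolution. Hence the determinant class of $\omega\otimes_RP$ is $c[\omega]$. We conclude that $c[\omega]=[\omega]$.
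\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $g\le3$. Replacing $Q$ by $Q[[y_1,\dots,y_{3-g}]]$ and $I$ by the ideal generated by $I$ and $y_1,\dots,y_{3-g}$ preserves the hypotheses and changes none of $R$, $c$, and $\rmH_1(I)$. So we may assume that $g=3$, and Theorem \ref{three} gives $c=1$. In cases (2) and (3) we get $c=1$ from Propositions \ref{licci} and \ref{class}, respectively. Finally, when $c=1$, the module $\rmH_1(I)$ is the last non-vanishing Koszul homology of $I$, which is isomorphic to $\omega$.
\end{proof}

\section{Examples}

Our first example illustrates Proposition \ref{length} and shows that it needs the hypothesis on the projective dimension.

\begin{ex}
(1) Let $Q=k[[x,y,z]]$, where $k$ is a field, and let $I=\n^2$. Then $n=6$ and $\ell(R)=4$. The module $\omega$ has three generators and $\rmS^2\omega\cong k^6$. Proposition \ref{length} gives $\ell(\rmH_1(I))=2\cdot4+6=14$.

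(2) Let $A=k[x,y,z]/(xy,\,xz,\,yz,\,x^2-y^2,\,x^2-z^2)$, $Q=A[[y_1,y_2,y_3]]$, and $I=\n$. Then $Q$ is Gorenstein of dimension three, $\pd_QI=\infty$, and $n=6$. We have $\ell(\rmH_1(I))=5$, the number of defining equations of $A$, whereas $(n-4)\ell(R)+\ell(\rmS^2\omega)=3$.
\end{ex}

Without the hypothesis $\pd_QI<\infty$, Question \ref{ques} has obvious counterexamples with $R$ Gorenstein, such as the one in (2) above. In our proofs Theorem \ref{briggs} serves only to exclude Gorenstein rings $R$. One might therefore hope to replace $\pd_QI<\infty$ by the assumption that $R$ is not Gorenstein. The next example rules this out.

\begin{ex}
Let $c\ge3$ be an integer. There exist a Gorenstein local ring $Q$ and an ideal $I$ with $\hgt I=3$ and $\mu(I)=c+3$ such that $R=Q/I$ is a non-Gorenstein Cohen--Macaulay normal domain and $\rmH_1(I)\cong\omega_R^{\,c}$.
\end{ex}

\begin{proof}
Let $k$ be a field and
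\[
B=k[u_1,\dots,u_c,f_1,\dots,f_c]/(u_1f_1,\dots,u_cf_c),
\]
graded by $\deg u_i=1$ and $\deg f_i=0$. Put $A=\bigoplus_{j\ge0}B_{(c-1)j}$. The ring $A$ is a direct summand of its finite extension $B$, so it is Cohen--Macaulay of dimension $c$. Both rings are finite over the polynomial ring
\[
C=k[u_1^{c-1},\dots,u_c^{c-1},f_1,\dots,f_c],
\]
whose graded canonical module is generated in a degree divisible by $c-1$. Hence $\omega_A=\Ext^c_C(A,\omega_C)$ is the sum of those components of $\omega_B=\Ext^c_C(B,\omega_C)$ whose degrees are divisible by $c-1$. The ring $B$ is defined by a regular sequence of $c$ equations of degree one, and the degrees of its variables add up to $c$. So $\omega_B\cong B$ without a shift, and $A$ is Gorenstein.

Put $U=k[u_1,\dots,u_c]$ and $\mathbf f=f_1,\dots,f_c$. The Koszul homology of $f_i$ on $k[u_i,f_i]/(u_if_i)$ is $k[u_i]$ in homological degree zero and $u_ik[u_i]$ in homological degree one. By the K\"unneth formula,
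\[
\rmH_0(\mathbf f;B)=U,\qquad\rmH_1(\mathbf f;B)\cong U(-1)^c .
\]
Taking the components of degrees divisible by $c-1$, we find that $A/(\mathbf f)$ is the $(c-1)$-st Veronese subring of $U$, which is a Cohen--Macaulay normal domain of dimension $c$, and that
\[
\rmH_1(\mathbf f;A)\cong\Bigl(\bigoplus_jU_{(c-1)j-1}\Bigr)^c .
\]
The canonical module of this Veronese subring is
\[
\bigoplus_jU_{(c-1)j-c}=\bigoplus_jU_{(c-1)j-1}.
\]
It needs $\dim_kU_{c-2}\ge3$ generators, so the subring is not Gorenstein. The ideal $(\mathbf f)$ of $A$ has height zero and is minimally generated by $\mathbf f$. Now let $Q$ be the localization of $A[y_1,y_2,y_3]$ at the maximal ideal generated by the non-constant monomials, and let $I=(\mathbf f,y_1,y_2,y_3)Q$. This pair has all the required properties.
\end{proof}

\end{document}
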